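\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Irregular primes for elliptic curves with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $K\subset\C$ be an imaginary quadratic field, and let $E$ be an
elliptic curve over $K$ whose ring of $K$-endomorphisms is the ring of
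integers $\OO_K$. Choose an equation
\begin{equation}\label{eq}
y^2=4x^3-g_2x-g_3\qquad(g_2,g_3\in K)
\end{equation}
for $E$, and write its period lattice as $\Omega\OO_K$. If $\psi$ is
the Gr\"ossencharacter of $E$, and $L(\bar\psi^k,s)$ is the primitive
$L$-function of $\bar\psi^k$, the numbers
$$
L_k=(k-1)!\,\Omega^{-k}L(\bar\psi^k,k)\qquad(k\geq1)
$$
lie in $K$ (see \cite{D}, \cite{CW}), and play the part of the Bernoulli
numbers. Let $p>3$ be a prime which is unramified in $K$, and above which
$E$ has good reduction. We call $p$ \emph{irregular} for $E$ if some
prime of $K$ above $p$ divides some $L_k$ with $1<k<p-1$. A change of the
equation \eqref{eq} affects only finitely many $p$. For the primes which
split in $K$, that is, the primes of ordinary reduction, the meaning of
this condition was found by Coates and Wiles \cite{CW} and by Yager
\cite{Y}, who proved the analogue of Kummer's criterion. Our purpose is
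to prove the analogue of Jensen's theorem \cite{J} that there are
infinitely many irregular primes. We know of no earlier result of this
kind in the literature.

\medskip

If $\PP$ is a set of prime numbers, write $\PP(x)$ for the number of its
elements which are at most $x$. We shall say that $\PP$ is
\emph{abundant} if there exists $c>0$ such that
\begin{equation}\label{all}
\PP(x)\geq c\,\frac{\log x\,\log\log\log x}{(\log\log x)^2}
\quad\text{for all sufficiently large }x,
\end{equation}
and also
\begin{equation}\label{some}
\PP(x)\geq c\,\frac{\log x}{\log\log x}
\quad\text{for a sequence of }x\text{ tending to infinity.}
\end{equation}

\begin{thm}\label{split}
Assume that $E$ is not isomorphic over $K$ to a curve defined over $\Q$.
Then infinitely many primes which split in $K$ are irregular for $E$.
More precisely, these primes form an abundant set.
\end{thm}

\noindent For example, the theorem applies to $y^2=x^3-Dx$ over $\Q(i)$
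whenever $D$ is not the product of a rational number and a fourth power.
We recall the relevant part of the criterion of Coates--Wiles and Yager
\cite[Theorem 1]{Y}. Let $\Omega$ be taken from a minimal equation, let
$p>3$ be a split prime of good reduction, and suppose that a prime $\fp$
above $p$ divides some $L_k$ with $1<k<p-1$. Then the field $K(E_\fp)$ of
$\fp$-division points has a cyclic extension of degree $p$, unramified
outside $\fp$, other than $K(E_{\fp^2})$. Hence we obtain the following
result.

\begin{cor}\label{ext}
Under the hypothesis of Theorem \ref{split}, there are infinitely many
primes $\fp$ of $K$ of degree one such that $K(E_\fp)$ has a cyclic
extension of degree $N\fp$ which is unramified outside $\fp$ and
different from $K(E_{\fp^2})$.
\end{cor}

The arguments of Jensen \cite{J} and Carlitz \cite{C} for the Bernoulli
numbers meet two obstacles here, both due to the supersingular primes.
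First, Katz \cite{K} showed that every inert prime of good reduction
divides the $L_k$ to arbitrarily high powers as $k$ grows. Thus the
existence of infinitely many prime factors of the $L_k$ says nothing
about irregularity. Secondly, a new prime factor which is really
irregular might always be inert. We get past the first obstacle by
counting prime factors, and this gives a result for all $E$.

\begin{thm}\label{any}
For every $E$ as above, whether or not it is defined over $\Q$, the set
of primes which are irregular for $E$ is abundant.
\end{thm}

\noindent We get past the second by dividing $L_k$ by its complex
conjugate, which removes all the inert primes at once. This is useless
when $E$ is defined over $\Q$, and for such curves we cannot show that
infinitely many of the primes in Theorem \ref{any} split in $K$.

\medskip

The same device can be used for a primitive Dirichlet character $\chi$,
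of conductor $f$ and order $m$. A prime $p\nmid 2fm$ is called
\emph{$\chi$-irregular} if some prime of $\Q(\mu_m)$ above $p$ divides a
generalized Bernoulli number $B_{k,\chi}$ with $1<k<p-1$ and
$\chi(-1)=(-1)^k$. Ernvall \cite{E} proved that there are infinitely many
such primes. For $\chi=1$, Metsänkylä \cite{M}, extending work of Jensen
and of Montgomery \cite{Mo}, found infinitely many irregular primes
\emph{outside} any proper subgroup of the reduced residue classes to a
given modulus. Results of this type never reach the class of $1$. The
next theorem finds $\chi$-irregular primes \emph{inside} a subgroup.

\begin{thm}\label{dir}
Let $H$ be a subgroup of $(\Z/m\Z)^\times$ with cyclic quotient. Then the
set of $\chi$-irregular primes whose class modulo $m$ lies in $H$ is
abundant. In particular, if $m$ is $4$, a power of an odd prime, or twice
such a power, then infinitely many $\chi$-irregular primes are congruent
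to $1$ modulo $m$.
\end{thm}

\noindent For instance, $p$ divides the relative class number of
$\Q(\mu_{5p})$ for infinitely many primes $p\equiv1\bmod4$. The theorem
says nothing about the old question of whether infinitely many primes
$p\equiv1\bmod4$ are irregular in Kummer's sense.

\medskip

When $\chi=1$, the bound \eqref{all} was obtained very recently in a note
of Lai \cite{L}, where the proof is attributed to GPT-6.3 Astra. It
improved a result of Luca, Pizarro-Madariaga and Pomerance \cite{LPP}.
That proof forms products of powers of zeta values from which the first
Euler factors cancel, and counts them in two ways. Our argument in
Section 2 has the same plan. However, \cite{L} relies on the positivity
of the terms of $\log\zeta(s)$, whereas our terms oscillate, and we
isolate one of them by allowing complex exponents. We also keep track of
how often each prime occurs, which leads to \eqref{some}. This last bound
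is larger than that of \cite{L}, and appears to be new even for Kummer's
irregular primes.

\section{Prime divisors of Euler products}

In this section we prove a general theorem, from which all our results
will be deduced. Let $M\subset\C$ be a number field, and let $h$ denote
the absolute logarithmic Weil height. Let $\OO\subset\C$ be the ring of
integers of an imaginary quadratic field, which need not be contained in
$M$. Suppose we are given a bounded function $b:\OO\to\C$, with
$b(\alpha)=0$ for $|\alpha|\leq1$, which has the following property.

\medskip

\noindent{\bf(H)} For every sufficiently large real number $y$, there
exists $\beta\in\OO$ with $y\leq|\beta|\leq y^2$ and
$|b(\beta)|\geq|\beta|^{-1}$.

\medskip

\noindent For each integer $n\geq3$, the series
$$
v_n=\sum_{\alpha\in\OO,\ |\alpha|>1}b(\alpha)\alpha^{-n}
$$
converges absolutely, and the $v_n$ are bounded.

\begin{thm}\label{gen}
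Let $u_n$ $(n\geq3)$ be elements of $M$ such that
\begin{equation}\label{hyp}
u_n=AB^n\exp(v_n),\qquad h(u_n)=O(n\log n),
\end{equation}
where $A$ and $B$ are non-zero complex numbers. Fix $\kappa\geq1$. Let
$\PP$ be the set of primes $p$ for which there exist $n\geq3$ and a prime
$\fp$ of $M$ above $p$ with $p>\kappa n$ and $\ord_\fp(u_n)\neq0$. Then
$\PP$ is abundant.
\end{thm}

In the proof, $T$ is a large positive integer. The numbers
$c_1,c_2,\dots$ are at least $1$, and they and all implied constants
depend only on the data of the theorem. For $G\geq1$, let $\nu(T,G)$ be
the number of distinct complex numbers of the form
\begin{equation}\label{sums}
\sum_{n=T}^{3T}g_nv_n,\qquad g_n\in\OO,\quad|g_n|\leq G.
\end{equation}
We shall estimate $\nu(T,G)$ from below using the series for $v_n$, and
from above using the factorization of $u_n$.

\medskip

Let $\beta\in\OO$ satisfy $r=|\beta|\geq8$ and $|b(\beta)|\geq1/r$. Put
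$$
P(X)=\prod_{\substack{\alpha\in\OO,\ \alpha\neq\beta\\1<|\alpha|\leq r}}
(1-\alpha X)=\sum_{j=0}^dP_jX^j,
$$
and define
$$
t_\beta=[r/4],\qquad G_\beta=(1+r)^{d+1},
$$
where $[\ ]$ denotes the integral part.

\begin{lem}\label{low}
There exists $T_0$, independent of $\beta$, such that if $T\geq T_0$ and
$r\leq(\log T)^{1/3}$, then $G_\beta\leq T$ and
$\nu(T,G_\beta)\geq t_\beta^{\,T}$.
\end{lem}

\proof
Since $d=O(r^2)$, we have $\log G_\beta=O((\log T)^{2/3}\log\log T)$.
Hence $d\leq G_\beta\leq T$ when $T$ is large. Note also that
$\sum_j|P_j|\leq(1+r)^d$. For $n\geq T$, put
$$
w_n=\sum_{j=0}^dP_jv_{n+j}
=\sum_{|\alpha|>1}b(\alpha)P(1/\alpha)\alpha^{-n}.
$$
The only term with $|\alpha|\leq r$ which survives in the last sum is
$\gamma\beta^{-n}$, where $\gamma=b(\beta)P(1/\beta)$. Distinct elements
of $\OO$ are at distance at least $1$, and so
$$
|\gamma|\geq r^{-d-1}\geq1/T.
$$
If $|\alpha|>r$, then $|\alpha|^2\geq r^2+1$, because norms are integers,
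and $|P(1/\alpha)|\leq T$. As $\sum|\alpha|^{-3}$ converges, it follows
that
$$
|w_n-\gamma\beta^{-n}|\leq c_1T(r^2+1)^{-(n-3)/2}
\leq c_1Tr^3\exp\left(-\frac{T-3}{4r^2}\right)r^{-n}.
$$
For $T$ large and $r\leq(\log T)^{1/3}$, the right hand side is at most
$r^{-n}/(2T)$. Therefore
\begin{equation}\label{size}
\tfrac12|\gamma|r^{-n}\leq|w_n|\leq\tfrac32|\gamma|r^{-n}
\qquad(n\geq T).
\end{equation}

Now consider the $t_\beta^{\,T}$ sums $\sum_{n=T}^{2T-1}a_nw_n$, with
$a_n\in\{0,1,\dots,t_\beta-1\}$. Each is of the form \eqref{sums}, where
$g_n$ is the coefficient of $X^n$ in $P(X)\sum a_nX^n$, so that
$|g_n|\leq t_\beta(1+r)^d\leq G_\beta$. Suppose that two sequences
$(a_n)$ first differ at $n=n_0$. By \eqref{size}, the two sums differ in
absolute value by at least
$$
|\gamma|r^{-n_0}\left(\frac12-\frac32\cdot\frac{t_\beta-1}{r-1}\right)
\geq\frac18|\gamma|r^{-n_0}>0.
$$
Thus the sums are all distinct.
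\qed

\medskip

Let $S=S(T)$ be the set of primes $\fp$ of $M$ which lie above a rational
prime greater than $3\kappa T$, and for which the integer
$$
m_\fp=\sum_{n=T}^{3T}|\ord_\fp(u_n)|
$$
is not zero. Every member of $S$ lies above a member of $\PP$. For
$u\in M^\times$, the product formula gives
\begin{equation}\label{pf}
\sum_\fp|\ord_\fp(u)|\log N\fp+\sum_\sigma\bigl|\log|\sigma u|\bigr|
=2[M:\Q]\,h(u),
\end{equation}
where $\sigma$ runs over the embeddings of $M$ in $\C$. In view of
\eqref{hyp}, we conclude that
\begin{equation}\label{mult}
\log N\fp\leq c_2T\log T\quad(\fp\in S),\qquad
\sum_{\fp\in S}m_\fp\log N\fp\leq c_2T^2\log T.
\end{equation}
In particular, $m_\fp\leq c_2T^2$ for $\fp\in S$, because $N\fp>T$.

\begin{lem}\label{up}
If $T$ is sufficiently large and $1\leq G\leq T$, then
$$
\nu(T,G)\leq e^{c_3T}\prod_{\fp\in S}(3Gm_\fp)^2.
$$
\end{lem}

\proof
Let $\rho$ be the class number of $M$. Let $\epsilon_0$ generate the
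roots of unity in $M$, and let $\epsilon_1,\dots,\epsilon_l$ be a system
of fundamental units. By the unit theorem, we can choose for each prime
$\fp$ of $M$ a generator $\pi_\fp$ of $\fp^\rho$ such that
$\log|\sigma\pi_\fp|=O(\log N\fp)$ for all $\sigma$. For
$T\leq n\leq3T$, write
$$
u_n^\rho=\prod_\fp\pi_\fp^{\ord_\fp(u_n)}\prod_{j=0}^l\epsilon_j^{e_{j,n}},
$$
with $e_{0,n}$ bounded. By \eqref{hyp} and \eqref{pf}, the unit given by
the second product has logarithmic embedding of size $O(T\log T)$. Hence
$e_{j,n}=O(T\log T)$ for all $j$. Denoting the principal logarithm by
$\Log$, we obtain
\begin{equation}\label{lin}
v_n=\sum_\fp\ord_\fp(u_n)\frac{\Log\pi_\fp}{\rho}
+\sum_{j=0}^le_{j,n}\frac{\Log\epsilon_j}{\rho}
+e_n\frac{2\pi i}{\rho}-\Log A-n\Log B
\end{equation}
for some integer $e_n$. Comparing imaginary parts shows that
$e_n=O(T\log T)$.

Thus \eqref{lin} expresses $v_T,\dots,v_{3T}$ as integral linear
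combinations of one finite list of complex numbers, with coefficients at
most $T^2$ in absolute value. Each sum \eqref{sums} is then an
$\OO$-linear combination of the same numbers. For $R\geq1$, at most
$(3R)^2$ elements of $\OO$ have absolute value at most $R$, since the
open discs of radius $1/2$ about them are disjoint. If $\fp\in S$, the
coefficient of $\rho^{-1}\Log\pi_\fp$ in \eqref{sums} has absolute value
at most $Gm_\fp$, and so takes at most $(3Gm_\fp)^2$ values. The other
primes which occur in \eqref{lin} lie above rational primes not exceeding
$3\kappa T$. By Chebyshev's estimate, there remain therefore only
$O(T/\log T)$ numbers in our list. The coefficient of each of these has
absolute value at most $3T^4$, and so together they take at most
$e^{c_3T}$ values.
\qed

\medskip

We now prove Theorem \ref{gen}. Whenever $T$ is large and $\beta$ is as
in Lemma \ref{low}, the two lemmas give
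\begin{equation}\label{key}
T(\log t_\beta-c_3)\leq2\sum_{\fp\in S}\log(3G_\beta m_\fp)
\leq8\,|S|\log T.
\end{equation}
First apply (H) with $y=(\log T)^{1/6}$. For large $T$, the resulting
$\beta$ satisfies $8\leq|\beta|\leq(\log T)^{1/3}$ and
$\log t_\beta-c_3\geq\frac18\log\log T$. Hence
$$
|S|\geq\frac{T\log\log T}{64\log T}.
$$
Given a large number $x$, take $T=[\log x/(c_2\log\log x)]$. Then
$c_2T\log T\leq\log x$, and so $N\fp\leq x$ for all $\fp\in S$, by
\eqref{mult}. Thus $\PP(x)\geq|S|/[M:\Q]$, which proves \eqref{all}.

\medskip

To prove \eqref{some}, suppose on the contrary that
\begin{equation}\label{contra}
\PP(x)=o(\log x/\log\log x)\qquad(x\to\infty).
\end{equation}
This time we use (H) to choose $\beta$ once and for all, with
$|\beta|\geq8$ and $\log t_\beta\geq c_3+1$, and we let $T$ tend to
infinity. Put $s=|S|$. By \eqref{key}, \eqref{mult} and \eqref{contra},
\begin{equation}\label{s}
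s\geq\frac{T}{8\log T},\qquad s=o(T).
\end{equation}
Arrange the members $\fp_1,\dots,\fp_s$ of $S$ so that their residue
characteristics satisfy $p_1\leq\dots\leq p_s$. All the $p_j$ exceed $T$.
Hence, for large $T$, \eqref{contra} gives
$$
j\leq[M:\Q]\,\PP(p_j)\leq\log p_j/\log\log p_j.
$$
It follows first that $\log p_j\geq j$, and then that
$\log p_j\geq j\max(1,\log j)$. Since $\log s\geq\frac12\log T$ by
\eqref{s}, we deduce for large $T$ that
$$
\prod_{\fp\in S}\log N\fp\geq s!\left(\tfrac12\log s\right)^{s-\sqrt s}
\geq\left(\frac{s\log T}{18}\right)^s.
$$
On the other hand, \eqref{mult} and the inequality between the arithmetic
and geometric means show that
$$
\prod_{\fp\in S}m_\fp\log N\fp\leq\left(\frac{c_2T^2\log T}{s}\right)^s.
$$
Therefore $\prod_{\fp\in S}m_\fp\leq(18c_2T^2/s^2)^s$. Substituting this
in the first inequality of \eqref{key}, we find
$$
1\leq\frac{2s}{T}\log\left(54\,c_2G_\beta\frac{T^2}{s^2}\right).
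$$
But the right hand side tends to zero, because $s=o(T)$ and $G_\beta$ is
fixed. This contradiction establishes \eqref{some}, and Theorem \ref{gen}
is proved.
\qed

\section{Application to the irregular primes of $E$}

We return to the curve \eqref{eq}, and prove Theorems \ref{any} and
\ref{split}. We need the following standard facts from the theory of
complex multiplication (see \cite[Section 5]{R}). The field $K$ has class
number one. Let $\mu_K$ be its group of roots of unity, of order $w$, and
let $\ff=f\OO_K$ be the conductor of $\psi$. There is a character
$\varepsilon:(\OO_K/\ff)^\times\to\mu_K$ such that
$\psi(a\OO_K)=\varepsilon(a)a$ for all $a$ prime to $\ff$. In particular,
$\varepsilon(-1)=-1$, and so $\ff\neq\OO_K$. The extension $K(E_\ff)/K$
is abelian, and the Artin symbol of an ideal $\fa$ prime to $\ff$ acts on
$E_\ff$ as multiplication by $\psi(\fa)$.

\medskip

We shall only use the indices
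\begin{equation}\label{k}
k=1+wn\qquad(n\geq3).
\end{equation}
For these we have $\varepsilon^k=\varepsilon$, so that $\psi^k$ has
conductor $\ff$. As $\psi(\fa)\bar\psi(\fa)=N\fa$, it follows that
\begin{equation}\label{ser}
L(\bar\psi^k,k)=\sum_{(\fa,\ff)=1}\psi(\fa)^{-k}
=\prod_{\fq\nmid\ff}\left(1-\psi(\fq)^{-k}\right)^{-1}.
\end{equation}
The next lemma is classical, and we include its short proof.

\begin{lem}\label{int}
There is a positive integer $c_4$, depending only on \eqref{eq}, such
that $c_4^kL_k$ is a non-zero element of $\OO_K$ for all $k$ as in
\eqref{k}. Moreover, $h(L_k/(k-1)!)=O(k\log k)$.
\end{lem}

\proof
Let $C$ be the kernel of $\varepsilon$. The map $\fa\mapsto\psi(\fa)$ is
a bijection from the integral ideals prime to $\ff$ onto the elements of
$\OO_K$ whose class modulo $\ff$ lies in $C$. If $\wp$ is the Weierstrass
function of $\Omega\OO_K$, then, $k$ being odd,
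$$
\wp^{(k-2)}(z)=-(k-1)!\sum_{\lambda\in\OO_K}(z+\lambda\Omega)^{-k}.
$$
Hence \eqref{ser} gives
\begin{equation}\label{trace}
L_k=-f^{-k}\sum_{a\in C}\wp^{(k-2)}(a\Omega/f).
\end{equation}
Since $\wp''=6\wp^2-g_2/2$, the function $\wp^{(k-2)}$ is a polynomial in
$\wp$, $\wp'$ and $g_2/2$, with coefficients in $\Z$ and total degree
less than $k$. The points of $E$ corresponding to the $a\Omega/f$ with
$a\in C$ are non-zero points of $E_\ff$, and they are permuted by
$\Gal(K(E_\ff)/K)$. Thus $L_k\in K$. Choose a positive integer whose
products with $g_2/2$, with $1/f$, and with the coordinates of these
points are all integral, and let $c_4$ be its square. Then $c_4^kL_k$ is
integral, by \eqref{trace}. The Euler product \eqref{ser} shows that
$L_k\neq0$, and that $L_k/(k-1)!$ has absolute value $O(|\Omega|^{-k})$.
As the denominator of this number divides $c_4^k(k-1)!$, the estimate for
its height follows.
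\qed

\medskip

Define $b_E:\OO_K\to\C$ by
$$
b_E(\alpha)=\frac{1}{j\,\psi(\fq)^j}\quad\text{if }\alpha=\psi(\fq)^{wj}
\text{ for a prime }\fq\nmid\ff\text{ and an integer }j\geq1,
$$
and $b_E(\alpha)=0$ otherwise. This makes sense because $\alpha$
determines $\fq$ and $j$. Taking the logarithm of \eqref{ser}, we obtain
\begin{equation}\label{exp}
\frac{L_k}{(k-1)!}=\Omega^{-1}(\Omega^{-w})^n
\exp\Bigl(\sum_{|\alpha|>1}b_E(\alpha)\alpha^{-n}\Bigr).
\end{equation}

\medskip

Theorem \ref{any} now follows quickly. For all large $y$, there is a
prime $\fq\nmid\ff$ with $y\leq(N\fq)^{w/2}\leq y^2$, and
$\beta=\psi(\fq)^w$ shows that $b_E$ satisfies (H). By Lemma \ref{int}
and \eqref{exp}, we may apply Theorem \ref{gen} with $M=K$, $\OO=\OO_K$,
$\kappa=2w$ and $u_n=L_k/(k-1)!$. Let $p$ belong to the resulting set
$\PP$, and let $n$ and $\fp$ be as in the definition of that set. Then
$p>2wn$, whence $k<p-1$. We discard the finitely many $p$ which divide
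$6c_4N\ff$ or ramify in $K$, since this does not affect abundance. For
the remaining $p$, the integer $\ord_\fp(L_k)=\ord_\fp(u_n)$ is non-zero,
and it is non-negative by Lemma \ref{int}. Hence $p$ is irregular for
$E$, and Theorem \ref{any} is proved.
\qed

\medskip

Let $E'$ be the curve obtained by applying complex conjugation to the
coefficients of \eqref{eq}. Its Gr\"ossencharacter is given by
$\psi'(\fa)=\overline{\psi(\bar\fa)}$. Both $\psi(\fa)$ and $\psi'(\fa)$
generate $\fa$, and so
$$
\eta=\psi/\psi'
$$
is a character of the ray class group of $K$ modulo $\ff\bar\ff$, with
values in $\mu_K$.

\begin{lem}\label{desc}
If $\eta$ is trivial, then $E$ is isomorphic over $K$ to a curve defined
over $\Q$.
\end{lem}

\proof
If $\eta$ is trivial, $E$ and $E'$ have the same trace of Frobenius at
almost all primes of $K$. By the isogeny theorem \cite{F}, there is then
an isogeny $E\to E'$ over $K$. Normalize the actions of $\OO_K$ so that
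$a$ multiplies differentials by $a$ on both curves. The isogeny commutes
with these actions, as one sees on differentials. Its kernel is therefore
a finite $\OO_K$-submodule of $E_{\rm tors}\simeq K/\OO_K$. Since $\OO_K$
is principal, such a submodule is the kernel of an endomorphism of $E$.
Hence $E$ and $E'$ are isomorphic over $K$, and there exists
$t\in K^\times$ with
$$
\bar g_2=t^4g_2,\qquad\bar g_3=t^6g_3.
$$
As $g_2$ and $g_3$ are not both zero, we have $t\bar t=1$. By Hilbert's
Theorem 90, $t=z/\bar z$ for some $z\in K^\times$. Then $z^4g_2$ and
$z^6g_3$ are rational, and they are the coefficients of an equation for a
curve isomorphic to $E$ over $K$.
\qed

\medskip

We can now prove Theorem \ref{split}. With $k$ as in \eqref{k}, put
$$
u_n=L_k/\bar L_k.
$$
By Lemma \ref{int} and \eqref{exp}, these numbers satisfy \eqref{hyp},
with $A=\bar\Omega/\Omega$, $B=A^w$, and
$$
b(\alpha)=b_E(\alpha)-\overline{b_E(\bar\alpha)}.
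$$
We must verify (H). Let $\fq$ be a prime not dividing $\ff\bar\ff$, and
put $\beta=\psi(\fq)^w$. Then $\bar\beta=\psi(\bar\fq)^w$, because both
sides are $w$-th powers of generators of $\bar\fq$. Hence
$$
b(\beta)=\frac1{\psi(\fq)}-\frac1{\psi'(\fq)}
=\frac{1-\eta(\fq)}{\psi(\fq)}.
$$
If $\eta(\fq)\neq1$, the numerator is a non-zero element of $\OO_K$, and
so $|b(\beta)|\geq|\beta|^{-1}$. Now $\eta$ is non-trivial by Lemma
\ref{desc}. By the prime ideal theorem for ray classes, there is
therefore, for all large $y$, a prime $\fq$ with $\eta(\fq)\neq1$ and
$y\leq(N\fq)^{w/2}\leq y^2$. This proves (H).

Apply Theorem \ref{gen} with $M=K$, $\OO=\OO_K$ and $\kappa=2w$, and
discard from $\PP$ the same finite set of primes as before. For each
remaining $p$, there exist $\fp$ above $p$ and $k<p-1$ such that
$$
\ord_\fp(L_k)-\ord_{\bar\fp}(L_k)=\ord_\fp(u_n)\neq0.
$$
In particular $\fp\neq\bar\fp$, so that $p$ splits in $K$. Both terms on
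the left are non-negative by Lemma \ref{int}, and so one of them is
positive. Thus $p$ is irregular for $E$, and the proof of Theorem
\ref{split} is complete.
\qed

\section{Irregular primes for Dirichlet characters}

It remains to prove Theorem \ref{dir}. Let $\chi$ be a primitive
character of conductor $f$ and order $m$, and write
$\chi(-1)=(-1)^\delta$ with $\delta=0$ or $1$. Put $M=\Q(\mu_m)$ and
$\Delta=(\Z/m\Z)^\times$. For $a\in\Delta$, let $\sigma_a$ be the
automorphism of $M$ which raises the elements of $\mu_m$ to the $a$-th
power. In this section we write
$$
k=2n+\delta,\qquad z_n=B_{k,\chi}/k!\qquad(n\geq3).
$$
The functional equation (see \cite[Chapter 4]{W}) gives
\begin{equation}\label{fe}
\sigma_a(z_n)=\frac{B_{k,\chi^a}}{k!}
=-\frac{2\chi(-1)}{\tau(\bar\chi^a)}\left(\frac{f}{2\pi i}\right)^k
L(\bar\chi^a,k),
\end{equation}
where $\tau$ denotes the Gauss sum. We also have
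$$
B_{k,\chi}=\sum_{j=1}^f\chi(j)\sum_{l=0}^k\binom klB_lf^{l-1}j^{k-l},
$$
and so $f\cdot(k+1)!\,B_{k,\chi}$ is an algebraic integer, by the theorem
of von Staudt and Clausen. Together with \eqref{fe}, this shows that
$z_n\neq0$ and $h(z_n)=O(n\log n)$.

\medskip

For each prime $\ell$ dividing the order of the cyclic group $\Delta/H$,
choose $a_\ell\in\Delta$ whose image in $\Delta/H$ has order $\ell$.
Define integers $e_a$ by the identity
$$
\sum_{a\in\Delta}e_a\sigma_a
=\Bigl(\sum_{a\in H}\sigma_a\Bigr)\prod_\ell(1-\sigma_{a_\ell})
$$
in the group ring. A faithful character of $\Delta/H$ does not vanish on
the right hand side, and hence the $e_a$ are not all zero. Put
$$
u_n=\prod_{a\in\Delta}\sigma_a(z_n)^{e_a}.
$$

\begin{lem}\label{cancel}
Let $p\nmid m$ be a prime whose class modulo $m$ does not lie in $H$.
Then $u_n$ is a unit at all primes of $M$ above $p$.
\end{lem}

\proof
Let $\fa$ be the part of the fractional ideal $(z_n)$ which is supported
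above $p$. It is fixed by the Frobenius automorphism $\sigma_p$. Hence
$\prod_{a\in H}\sigma_a(\fa)$ is fixed by the subgroup $H'$ of $\Delta$
generated by $H$ and $p$. Let $\ell$ be a prime dividing the order of
$H'/H$. The cyclic group $\Delta/H$ has only one subgroup of order
$\ell$, and so $a_\ell\in H'$. Thus $1-\sigma_{a_\ell}$ sends
$\prod_{a\in H}\sigma_a(\fa)$ to the unit ideal, as required.
\qed

\medskip

For $\zeta\in\mu_m$, put $F(\zeta)=\sum_{a\in\Delta}e_a\zeta^a$. Take
$\OO=\Z[i]$, and define
$$
b(q^{2j})=\frac{F(\bar\chi(q^j))}{j\,q^{j\delta}}
\qquad(q\nmid f\text{ prime},\ j\geq1),
$$
with $b(\alpha)=0$ for all other $\alpha\in\OO$. By \eqref{fe} and the
Euler product, the $u_n$ satisfy \eqref{hyp} for this function $b$. The
maps $\zeta\mapsto\zeta^a$ $(a\in\Delta)$ are distinct characters of
$\mu_m$, and so are linearly independent. Hence $F(\zeta_0)\neq0$ for
some $\zeta_0\in\mu_m$. As $\bar\chi$ takes every value in $\mu_m$, the
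prime number theorem for arithmetic progressions provides, for all large
$y$, a prime $q$ with $\bar\chi(q)=\zeta_0$ and $y\leq q^2\leq y^2$. For
large $y$ we then have $|b(q^2)|\geq|F(\zeta_0)|/q\geq q^{-2}$. Thus (H)
holds.

We now apply Theorem \ref{gen} with $\kappa=3$, and discard from $\PP$
the primes dividing $2fm$. By Lemma \ref{cancel}, the class of every
remaining $p$ lies in $H$. Moreover, there is an $n$ with
$p>3n\geq k+2$ such that $z_n$ has non-zero order at some prime above
$p$. Since $k!$ is a unit and $B_{k,\chi}$ is integral at that prime, it
divides $B_{k,\chi}$. Hence $p$ is $\chi$-irregular, which proves the
first assertion of Theorem \ref{dir}. For the values of $m$ in the second
assertion, $\Delta$ is itself cyclic, and we may take $H=\{1\}$.
\qed

\medskip

Finally, we explain the example which follows Theorem \ref{dir}. Let
$\chi$ be a quartic character of conductor $5$, and suppose that
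$\fp$ divides $B_{k,\chi}$, where $k$ is odd, $1<k<p-1$ and $p>5$. Embed
$\Q(i)$ in $\bar\Q_p$ by means of $\fp$, and let $\omega$ be the
Teichm\"uller character. By \cite[Theorem 5.11 and Corollary 5.13]{W},
$B_{1,\chi\omega^{k-1}}$ is congruent to $B_{k,\chi}/k$, and so is not a
unit. The same results show that $B_{1,\theta}$ is integral for every odd
character $\theta\neq\omega^{-1}$ of $\Gal(\Q(\mu_{5p})/\Q)$. In the
formula for the relative class number \cite[Theorem 4.17]{W}, the single
factor $p$ in the denominator of $B_{1,\omega^{-1}}$ is cancelled by the
number of roots of unity. Hence $p$ divides the relative class number of
$\Q(\mu_{5p})$, and by Theorem \ref{dir} this happens for an abundant set
of primes $p\equiv1\bmod4$.

\end{document}
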